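\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\parag}[1]{\vspace{2mm}\noindent{\bf #1} }
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\DeclareMathOperator{\td}{trdeg}

\title{On orthogonal exponentials and the independence of Bessel zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the positive zeros of the Bessel function $J_\nu$ are algebraically independent for all but countably many $\nu>-1$. This gives Fuglede's conjectured maximum of $d+1$ orthogonal exponentials for all but countably many of the weights $(1-|x|^2)^\alpha$ on the ball in $\R^d$. The main ingredient is the monodromy of the zeros as functions of $\nu$. We also obtain the sharp bound for generic planar annuli and answer a question of Zakharov on sum-free distance sets. The unweighted disk is not settled.
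\end{abstract}

\maketitle

\section{Introduction}

Let $W\ge 0$ be an integrable radial function on $\R^d$, $d\ge2$, with $\int W>0$. Call a set $A\subset\R^d$ \emph{orthogonal} for $W$ if
\begin{equation}\label{eq:orth}
\int_{\R^d} e^{2\pi i x\cdot(a-a')}\,W(x)\,dx=0
\end{equation}
whenever $a,a'\in A$ are distinct, and write $N(W)$ for the supremum of the sizes of such sets. If $\widehat W$ vanishes somewhere, then a regular simplex of the right size is orthogonal, so $N(W)\ge d+1$. Can one ever do better?

The problem goes back to Fuglede \cite{F74,F01}, who considered the indicator function of the unit ball. In that case \eqref{eq:orth} says that $2\pi|a-a'|$ is one of the positive zeros $j_{\nu,1}<j_{\nu,2}<\ldots$ of $J_\nu$, where $\nu=d/2$. Fuglede proved that orthogonal sets are finite and conjectured that they have at most $d+1$ points. His reason was that the distances between $d+2$ points of $\R^d$ satisfy a polynomial equation, while the zeros $j_{\nu,n}$ should satisfy none. Siegel \cite{Siegel} proved that each zero is transcendental when $\nu$ is rational, but their algebraic independence lies well beyond his method.

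Subsequent work has concentrated on the sparsity of orthogonal sets. For the disk $D\subset \R^2$, the quantity $|A\cap[-R,R]^2|$ was bounded by $O(R)$ by Iosevich and Jaming \cite{IJ}, by $O(R^{2/3})$ by Iosevich and Kolountzakis \cite{IK}, and by $O_\varepsilon(R^{3/5+\varepsilon})$ by Zakharov \cite{Z}. Recently Binyamini, Kiro, Kozma and Pila \cite{BKKP} reached $O_{d,\varepsilon}(R^\varepsilon)$ in every dimension. They also derived Fuglede's conjecture for odd $d$ from Schanuel's conjecture.

In this note we let the order vary, and prove that the expected independence holds for almost every order.

\begin{theorem}\label{thm}
There is a countable set $E\subset\R$ such that for every $\theta\in\R\setminus E$ the numbers
\[
\theta\quad\text{and}\quad j_{a\theta+b,\,n}\qquad(a,b\in\Q,\ a>0,\ a\theta+b>-1,\ n\ge1)
\]
are algebraically independent over $\Q$. In particular, if $\nu>-1$ and $\nu\notin E$, then the positive zeros of $J_\nu$ are algebraically independent.
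\end{theorem}

Varying the order amounts to placing a Bochner--Riesz weight on the ball. For $\alpha>-1$ let $W_\alpha(x)=(1-|x|^2)^\alpha$ if $|x|<1$ and $W_\alpha(x)=0$ otherwise. By Sonine's integral \cite[\S12.11]{Watson},
\begin{equation}\label{eq:BR}
\widehat W_\alpha(\xi)=\pi^{-\alpha}\Gamma(\alpha+1)\,|\xi|^{-\nu}J_{\nu}(2\pi|\xi|),\qquad \nu=d/2+\alpha .
\end{equation}
Fuglede's conjecture turns out to be true for generic members of this family, and false for a dense set of them.

\begin{cor}\label{cor:fuglede}
Let $d\ge2$.
\begin{itemize}
\item[(i)] We have $N(W_\alpha)=d+1$ for all but countably many $\alpha>-1$.
\item[(ii)] For a dense set of $\alpha>-1$ we have $N(W_\alpha)\ge5$ if $d=2$, and $N(W_\alpha)\ge\binom{d+1}2$ if $d\ge3$.
\end{itemize}
\end{cor}

Theorem \ref{thm} has other consequences. The Dirichlet eigenvalues of a circular sector of radius $1$ and angle $\pi/\theta$ are the numbers $j_{k\theta,n}^2$ with $k,n\ge1$, so they are algebraically independent for all but countably many angles. Next, following \cite{BKKP}, call a nonempty subvariety of $(\C^\times)^k$ \emph{special} if it is cut out by equations of the forms $x_i=\pm x_l$ (with $i\ne l$) and $x_i=\pm j_{\nu,n}$. It is shown in \cite{BKKP}, for $\nu\ge0$ with $\nu\ne1/2$, that a variety contains $O(H^\varepsilon)$ maximal special subvarieties of height at most $H$. For generic $\nu$ we get the full analogue of the Manin--Mumford conjecture.

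\begin{cor}\label{cor:MM}
If $\nu>-1$ and $\nu\notin E$, then every complex algebraic variety $V\subset(\C^\times)^k$ contains only finitely many maximal special subvarieties.
\end{cor}

The sharp bound can also be proved for two other approximations of the disk. The first consists of genuine domains, and the second is an explicit sequence.

\begin{theorem}\label{thm:plane}
Let $d=2$.
\begin{itemize}
\item[(i)] For all but countably many $\rho\in(0,1)$, the largest orthogonal set for the annulus $\{\rho<|x|<1\}$ has exactly $3$ points.
\item[(ii)] For every $n\ge9$ we have $N(G_n)=3$, where
\[
G_n(x)=e^{-n|x|^2}\sum_{k=0}^n\frac{(n|x|^2)^k}{k!}.
\]
\end{itemize}
\end{theorem}

Up to scaling, $G_n$ is the eigenvalue density of the complex Ginibre ensemble, and $G_n\to1_D$ in $L^1$. We stress that none of these results decides Fuglede's conjecture for the disk itself: we cannot tell whether $J_1$ is among the exceptions.

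Our last result concerns the geometric approach to the problem. Zakharov \cite{Z} singled out two properties of the distance set $\Delta(A)=\{|a-a'|:a\ne a'\in A\}$ as the input to his argument: it is separated, and it is robustly sum-free. He asked whether a subset of $[-R,R]^2$ with these properties can have polynomial size. It can, so these two properties alone do not yield an exponent below $1/3$.

\begin{theorem}\label{thm:sumfree}
For every $R\ge1$ there is a set $A\subset[-R,R]^2$ with $|A|\gtrsim R^{1/3}$ such that $\Delta(A)$ is $1$-separated and $|s+s'-s''|\ge1$ for all $s,s',s''\in\Delta(A)$.
\end{theorem}

The idea behind Theorem \ref{thm} is simple. A relation which holds for uncountably many orders holds identically in $\nu$, so it survives analytic continuation. At $\nu=-m$, exactly $m$ of the squared zeros collide at the origin, and circling this point permutes them cyclically. We show that these cycles generate all finitely supported permutations, and no nonzero polynomial can vanish on so many tuples.

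The passage of zeros through the origin at negative integer orders is classical and underlies Hurwitz's count of the non-real zeros \cite[\S15.27]{Watson}. So is the principle that a large Galois group excludes relations between roots; see Kowalski \cite{Kow} for its use with zeta functions. For annuli we replace monodromy by the Ax--Schanuel theorem of \cite{BKKP}. Deducing generic transcendence from a functional statement of this kind is in the spirit of Bays, Kirby and Wilkie \cite{BKW}.

We write $X\lesssim Y$, or $Y\gtrsim X$, if $X\le CY$ for an absolute constant $C$.

\section{Preliminaries}

We begin with Fuglede's observation, in a form which allows repeated distances.

\begin{lemma}\label{lem:CM}
Let $a_0,\ldots,a_{d+1}\in\R^d$ be distinct points, and let $t_1,\ldots,t_c$ be the distinct values of $|a_i-a_l|^2$, $i\ne l$. Then $P(t_1,\ldots,t_c)=0$ for some nonzero homogeneous $P\in\Z[X_1,\ldots,X_c]$ of degree $d+1$.
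\end{lemma}

\begin{proof}
The $d+1$ vectors $a_i-a_0$ are linearly dependent, so the matrix with entries
\[
2(a_i-a_0)\cdot(a_l-a_0)=|a_i-a_0|^2+|a_l-a_0|^2-|a_i-a_l|^2,\qquad 1\le i,l\le d+1,
\]
is singular. Replace each nonzero squared distance $t_k$ on the right by $X_k$ and let $P$ be the determinant. At $X_1=\ldots=X_c=1$ the matrix has $2$ on the diagonal and $1$ elsewhere, so $P(1,\ldots,1)=d+2\ne0$.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $P$ be a nonzero polynomial in $c$ variables over an integral domain, of degree at most $e$ in each variable. Let $S$ be a subset of this domain with at least $c+e$ elements. Then $P(s_1,\ldots,s_c)\ne0$ for some distinct $s_1,\ldots,s_c\in S$.
\end{lemma}

\begin{proof}
Expand $P$ in the last variable. By induction there are distinct $s_1,\ldots,s_{c-1}\in S$ at which some coefficient is nonzero. The resulting polynomial in one variable has at most $e$ roots, while at least $e+1$ elements of $S$ are still unused.
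\end{proof}

Next we recall some facts about Bessel functions. It is convenient to work with
\[
F(\nu,w)=\sum_{k\ge0}\frac{(-w)^k}{k!\,\Gamma(\nu+k+1)},\qquad\text{so that}\qquad J_\nu(z)=(z/2)^\nu F(\nu,z^2/4).
\]
This function is entire on $\C^2$ and real on $\R^2$. It satisfies $wF_{ww}+(\nu+1)F_w+F=0$, so every zero $w\neq0$ of $F(\nu,\cdot)$ is simple. Moreover, $F(\nu,0)=1/\Gamma(\nu+1)$ vanishes only when $\nu$ is a negative integer, and
\begin{equation}\label{eq:neg}
F(-m,w)=(-w)^mF(m,w),\qquad m=1,2,\ldots
\end{equation}
For real $\nu>-1$ all zeros of $F(\nu,\cdot)$ are positive \cite[\S15.25]{Watson}. They are the numbers $w_n(\nu)=j_{\nu,n}^2/4$.

We also use Hankel's asymptotic formula \cite[\S7.21]{Watson}:
\begin{equation}\label{eq:hankel}
J_\nu(z)=\sqrt{\frac2{\pi z}}\left(\cos\Big(z-\frac{\pi\nu}2-\frac\pi4\Big)+O\Big(\frac{e^{|\operatorname{Im}z|}}{|z|}\Big)\right)
\end{equation}
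for $|z|\ge1$ and $\operatorname{Re}z\ge0$, uniformly for $\nu$ in compact subsets of $\C$. For fixed $\nu>-1$ we have McMahon's formula \cite[\S15.53]{Watson}:
\begin{equation}\label{eq:mcmahon}
j_{\nu,n}=\pi\Big(n+\frac\nu2-\frac14\Big)+o(1),\qquad n\to\infty.
\end{equation}

The following two results are needed only for Theorem \ref{thm:plane}. The first is a special case of \cite[Theorem 1.4]{BKKP}. As usual, $Y_1$ is the Bessel function of the second kind.

\begin{theorem}[Binyamini--Kiro--Kozma--Pila]\label{thm:AS}
Let $y_1,\ldots,y_M$ be pairwise distinct, nonconstant, positive real-analytic functions on an interval. Then the field generated over $\C$ by the functions
\[
y_i,\quad J_1(y_i),\quad J_1'(y_i),\quad Y_1(y_i),\quad Y_1'(y_i)\qquad(1\le i\le M)
\]
has transcendence degree at least $3M+1$.
\end{theorem}

\begin{theorem}[Schur \cite{Schur}]\label{thm:schur}
The generalized Laguerre polynomial $L_n^{(1)}$ is irreducible over $\Q$, and its Galois group contains the alternating group $A_n$.
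\end{theorem}

\section{Proof of Theorem \ref{thm}}

We first check that zeros cannot escape to infinity as the order moves.

\begin{lemma}\label{lem:escape}
For every $\nu_0\in\C$ there are arbitrarily large $R$ such that $F(\nu,w)\ne0$ whenever $|\nu-\nu_0|<1/4$ and $|w|=R$.
\end{lemma}

\begin{proof}
Let $k$ be a large integer, and consider the half-circle
\[
|z|=\pi\Big(k+\frac{\operatorname{Re}\nu_0}2+\frac14\Big),\qquad\operatorname{Re}z\ge0.
\]
The cosine in \eqref{eq:hankel} vanishes at the points $\pi(l+\nu/2+3/4)$, $l\in\Z$. If $|\nu-\nu_0|<1/4$, all these points are at distance at least $3\pi/8-o(1)>1$ from the half-circle. Hence the modulus of the cosine is bounded below there by a constant multiple of $e^{|\operatorname{Im}z|}$, which exceeds the error term for large $k$. The map $w=z^2/4$ sends the half-circle onto a full circle.
\end{proof}

Put $\Omega=\C\setminus\{-1,-2,\ldots\}$, and let $U\subset\Omega$ be a disk of radius less than $1/4$. By Lemma \ref{lem:escape} and the argument principle, for arbitrarily large $R$ the number of zeros of $F(\nu,\cdot)$ in $|w|<R$ does not depend on $\nu\in U$. These zeros are simple, so they form an unramified covering of $U$. Therefore all zeros are given by holomorphic functions on $U$, and every zero can be continued along every path in $\Omega$. In particular, the functions $w_n$ are analytic on $(-1,\infty)$, and a loop in $\Omega$ based at a point of this half-line permutes their germs.

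We will also use the following observation. If a continuous family of nonzero zeros, defined on an interval of real $\nu$, is positive at one point, then it is positive throughout. Indeed, a simple real zero of a real function stays real under real perturbations, so the set where the family is real is both open and closed.

By a \emph{lasso} around a point we mean a loop which approaches that point, winds once around it on a small circle, and retraces its way back.

\begin{prop}\label{prop}
A lasso around $-m$ acts on $w_1,w_2,\ldots$ as a single cycle of length $m$. Every finitely supported permutation of $w_1,w_2,\ldots$ is induced by a loop in $\Omega$.
\end{prop}

\begin{proof}
We start with the local picture at $\nu=-m$. By \eqref{eq:neg} and the formula for $F(\nu,0)$,
\[
F(-m,w)=\frac{(-w)^m}{m!}+O(w^{m+1}),\qquad F_\nu(-m,0)=(-1)^{m-1}(m-1)!\,.
\]
By the implicit function theorem, near $(-m,0)$ the equation $F=0$ is equivalent to
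\[
\nu+m=\frac{w^m}{m!\,(m-1)!}+O(w^{m+1})=u(w)^m.
\]
Here $u$ is a local coordinate which is real on the real axis and has $u(0)=0$, $u'(0)>0$.

Choose a small $\epsilon>0$, and then a small disk $U$ centered at $-m$. For $\nu\in U$ there are no zeros on $|w|=\epsilon$, and there are exactly $m$ zeros with $|w|<\epsilon$, which we call \emph{small}. Their $u$-coordinates are the $m$-th roots of $\nu+m$. So a circle around $-m$ permutes them cyclically. For real $\nu>-m$ exactly one of them is positive, and for real $\nu<-m$ none is.

The remaining zeros are simple. As above, Lemma \ref{lem:escape} shows that they are holomorphic on the whole of $U$, so the circle fixes them. By \eqref{eq:neg} they are positive at $\nu=-m$, and hence on all of $U\cap\R$. This proves the first assertion.

Now continue $w_1,w_2,\ldots$ to the left along the real axis, passing above each negative integer on a small semicircle. We claim that for every $m\ge1$:
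\begin{itemize}
\item[($*$)] on the interval $(-m,-m+1)$ the positive zeros are exactly $w_m<w_{m+1}<\ldots$
\end{itemize}
This is true for $m=1$. Suppose that it holds for $m$, and take $\nu$ slightly larger than $-m$. The zeros $w_1,\ldots,w_{m-1}$ are not positive, so they must be small. The one positive small zero is the least positive zero, namely $w_m$. Thus the small zeros are $w_1,\ldots,w_m$. After the semicircle none of them is positive. The others are real and distinct throughout $U\cap\R$, so they remain positive and keep their order. By the observation preceding the proposition, this persists on $(-m-1,-m)$, which proves ($*$) for $m+1$.

The same argument shows that the lasso which reaches $-m$ along this path induces a cycle $\sigma_m$ with support $\{1,\ldots,m\}$. By induction, $\sigma_1,\ldots,\sigma_m$ generate the symmetric group $S_m$, since the group they generate is transitive on $\{1,\ldots,m\}$ and contains the stabilizer $S_{m-1}$ of $m$.
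\end{proof}

We now prove Theorem \ref{thm}. Let $\nu_i(\theta)=a_i\theta+b_i$, $1\le i\le s$, be distinct affine functions with rational coefficients and $a_i>0$. Let $I$ be the half-line on which they all exceed $-1$. We refer to the functions $w_n(\nu_i(\theta))$, $n\ge1$, as the $i$-th \emph{family}. Given a polynomial $P$ in $\theta$ and finitely many variables $X_{i,n}$, substitute $X_{i,n}=w_n(\nu_i(\theta))$ to obtain an analytic function $f_P$ on $I$.

It is enough to show that
\begin{equation}\label{eq:claim}
P\ne0\quad\Longrightarrow\quad f_P\not\equiv0.
\end{equation}
Indeed, each $f_P$ with $P\ne0$ then has countably many zeros. We may take $E$ to be the union of these zero sets over all choices of the $\nu_i$ and all nonzero $P$ with integer coefficients. Passing from $j_{\nu,n}^2/4$ to $j_{\nu,n}$ does not affect algebraic independence.

We prove \eqref{eq:claim} by induction on $s$, the case $s=0$ being trivial. Renumber so that $\nu_1(\theta)<\nu_i(\theta)$ for all $i>1$ when $\theta$ is sufficiently negative. Fix a base point in $I$, and consider loops in the $\theta$-plane which avoid the discrete set where some $\nu_i(\theta)$ is a negative integer.

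Let $p$ be a large prime, and take a lasso around the point where $\nu_1(\theta)=-p$. By Proposition \ref{prop} it acts on the first family as a $p$-cycle. At that point $\nu_i(\theta)>-p$ for $i>1$, so on each other family it acts either trivially or as a cycle of length less than $p$. Its $(p-1)!$-th power is therefore a $p$-cycle on the first family and fixes all other families.

By Proposition \ref{prop} again, every finitely supported permutation of the first family is induced by a loop; a small perturbation makes this loop avoid the branch points of the other families. Conjugating by such loops, we obtain every $p$-cycle on the first family, still with the other families fixed. The $p$-cycles generate all even finitely supported permutations. So for each $c$, the first $c$ members of the first family can be sent to any $c$ distinct members of it, with the other families fixed.

Finally, regard $P\neq0$ as a polynomial in $X_{1,1},\ldots,X_{1,c}$, and substitute the other families into its coefficients. By the induction hypothesis, this gives a nonzero polynomial $\widetilde P$ over the integral domain of analytic germs at the base point. The loops just constructed fix its coefficients. If $f_P\equiv0$, then analytic continuation shows that $\widetilde P$ vanishes on every $c$-tuple of distinct members of the first family. This contradicts Lemma \ref{lem:grid} and completes the proof. \qed

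\begin{proof}[Proof of Corollary \ref{cor:fuglede}]
Suppose that $\nu=d/2+\alpha\notin E$. By \eqref{eq:BR} and Lemma \ref{lem:CM}, an orthogonal set of $d+2$ points would give a nontrivial relation between distinct numbers $j_{\nu,n}^2$. Theorem \ref{thm} rules this out, which proves (i).

For (ii) we use sets with two distances. If $d=2$, take the regular pentagon, for which the ratio of the two distances is $\lambda=(1+\sqrt5)/2$. If $d\ge3$, take the $\binom{d+1}2$ midpoints of the edges of a regular simplex, for which $\lambda=\sqrt2$. A dilate of this set is orthogonal as soon as $j_{\nu,m}=\lambda j_{\nu,n}$ for some $m,n$.

Let $-1<\nu'<\nu_0<\nu''$. As $\lambda$ is irrational, there are pairs of integers $m,n\to\infty$ with $m-\lambda n\to(\lambda-1)(\nu_0/2-1/4)$. By \eqref{eq:mcmahon}, for each fixed $\nu$ we have, along these pairs,
\[
j_{\nu,m}-\lambda j_{\nu,n}\to\frac\pi2(\lambda-1)(\nu_0-\nu).
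\]
So for a suitable pair the left side has opposite signs at $\nu'$ and $\nu''$, and it vanishes in between.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MM}]
Let $Z$ be the set of positive zeros of $J_\nu$, and let $L$ be a finitely generated field over which $V$ is defined. Choose a finite $Z_0\subset Z$ minimizing the transcendence degree of $L(Z_0)$ over $\Q(Z_0)$. Since $Z$ is algebraically independent, minimality implies that $Z\setminus Z_0$ is algebraically independent over $L(Z_0)$.

Let $\beta\in V$ be a point with coordinates in $\pm Z$. Define a special subvariety $T_\beta$ by imposing $x_i=\beta_i$ whenever $\beta_i\in\pm Z_0$, together with all equations $x_i=\pm x_l$ satisfied by $\beta$. Then $\beta$ is a generic point of $T_\beta$ over $L(Z_0)$, so $T_\beta\subset V$. Only finitely many subvarieties $T_\beta$ can arise in this way. Any special subvariety of $V$ is irreducible and is the Zariski closure of its points with coordinates in $\pm Z$, so it is contained in one of them.
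\end{proof}

\section{Proof of Theorem \ref{thm:plane}}

\parag{Annuli.} Put $h(r)=rJ_1(r)$. With $r=2\pi|\xi|$, the Fourier transform of the indicator function of the annulus is $2\pi r^{-2}(h(r)-h(\rho r))$. So we are concerned with the positive solutions of
\begin{equation}\label{eq:ann}
h(r)=h(\rho r).
\end{equation}
By \eqref{eq:hankel} the left side oscillates with larger amplitude than the right. Hence solutions exist, and there is an orthogonal set of $3$ points.

All solutions are simple. To see this, note that Bessel's equation gives $h''=h'/r-h$, so $(h^2+h'^2)'=2h'^2/r$ and $h^2+h'^2$ is strictly increasing. At a multiple solution we would have $h'(r)=\rho h'(\rho r)$. Together with \eqref{eq:ann}, this would make the value of $h^2+h'^2$ at $r$ no larger than its value at $\rho r$, which is impossible. By the implicit function theorem, the set of solutions $(\rho,r)\in(0,1)\times(0,\infty)$ is thus a countable union of graphs of analytic functions $r=x(\rho)$, each defined on an open interval.

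We claim that any distinct such functions $x_1,\ldots,x_c$ are algebraically independent on a common interval of definition. None of the functions $x_i$ and $\rho x_i$ is constant, since otherwise \eqref{eq:ann} would make $h$ constant on an interval. Let $y_1,\ldots,y_M$ be the distinct functions among them, and put
\[
K=\C(y_1,\ldots,y_M)=\C(\rho,x_1,\ldots,x_c).
\]
Form a graph on the vertices $y_1,\ldots,y_M$ by joining $x_i$ to $\rho x_i$ for each $i$. A vertex $y$ can be adjacent only to $\rho y$ and $y/\rho$, so this graph is a union of paths. It has $c$ edges and hence $M-c$ components. By \eqref{eq:ann}, there are at most $M-c$ distinct functions among the $h(y_i)$.

The Wronskian identity $J_1Y_1'-J_1'Y_1=2/(\pi y)$ shows that the field in Theorem \ref{thm:AS} is generated over $K$ by the functions $h(y_i)$, $J_1'(y_i)$ and $Y_1(y_i)$. Consequently
\[
3M+1\le\td_\C K+(M-c)+2M.
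\]
So $\td_\C K\ge c+1$, and the claim follows.

Now suppose that the annulus with parameter $\rho_0$ has an orthogonal set of $4$ points. By Lemma \ref{lem:CM}, $\rho_0$ is a zero of $P(x_1^2,\ldots,x_c^2)$ for some nonzero integer polynomial $P$ and some distinct functions $x_i$ from our countable collection. There are countably many such analytic functions, and by the claim none of them vanishes identically. This proves (i).

\parag{Ginibre weights.} Write $s=\pi^2|\xi|^2$. For $|t|<1$, the Fourier transform of $e^{-(1-t)|x|^2}$ on $\R^2$ is
\[
\frac\pi{1-t}\,e^{-s/(1-t)}=\pi e^{-s}\sum_{k\ge0}L_k(s)\,t^k,
\]
where $L_k$ is the Laguerre polynomial. Comparing coefficients, we see that the transform of $|x|^{2k}e^{-|x|^2}/k!$ is $\pi e^{-s}L_k(s)$. Since $L_0+\ldots+L_n=L_n^{(1)}$, we get
\[
\widehat G_n(\xi)=\frac\pi n\,e^{-s/n}L_n^{(1)}(s/n).
\]
The $n$ roots of $L_n^{(1)}$ are positive and distinct, so $N(G_n)\ge3$.

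An orthogonal set of $4$ points would give, by Lemma \ref{lem:CM}, a nonzero integer cubic $P$ vanishing at some $c\le6$ distinct roots. For $n\ge9$ the group $A_n$ is $6$-transitive, so by Theorem \ref{thm:schur} the cubic $P$ vanishes at every $c$-tuple of distinct roots. As $n\ge c+3$, this contradicts Lemma \ref{lem:grid}. \qed

\section{Proof of Theorem \ref{thm:sumfree}}

It suffices to construct, for each $n\ge2$, a set of $n$ points with the required properties on a circle of radius $T\lesssim n^3$. Let $\eta=\kappa n^{-3}$, where $\kappa>0$ is a small absolute constant, and put $T=1/(2\eta)$. For $\theta\in I=[\frac1{4n},\frac1{2n}]$ consider
\[
A=\{T(\cos2k\theta,\sin2k\theta):1\le k\le n\},\qquad \Delta(A)=\{2T\sin k\theta:1\le k<n\}.
\]
Consecutive distances differ by at least $2T\theta\cos(1/2)\ge1$. It remains to choose $\theta$ so that, for all integers $1\le a,b,c<n$, the function
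\[
g(\theta)=\sin a\theta+\sin b\theta-\sin c\theta
\]
satisfies $|g(\theta)|>\eta$.

First let $c\le a+b$. If $c=1$, then $g(\theta)\ge\sin\theta$. Otherwise write $c=a'+b'$ with $1\le a'\le a$ and $1\le b'\le b$. Then
\[
g(\theta)\ge\sin a'\theta+\sin b'\theta-\sin c\theta=4\sin\frac{a'\theta}2\,\sin\frac{b'\theta}2\,\sin\frac{c\theta}2\gtrsim n^{-3}.
\]
So these triples impose no condition on $\theta\in I$ when $\kappa$ is small.

Now let $e=c-a-b\ge1$. Put $Y=c^3-a^3-b^3$ and $Y_0=3ab(a+b)$, so that $Y_0\le Y\le Y_0+3en^2$. For a smooth function $f$ with $f(0)=f'(0)=0$, define
\[
\Lambda f=f(c\theta)-f(a\theta)-f(b\theta)=\int_{(a+b)\theta}^{c\theta}f'(u)\,du+\int_0^{a\theta}\!\!\int_0^{b\theta}f''(u+v)\,du\,dv.
\]
Thus $\Lambda f\ge0$ whenever $f''\ge0$ on $[0,1/2]$. The functions $\phi(x)=x-\sin x$ and $\psi(x)=\sin x-x\cos x$ satisfy $\phi''(x)\le x\le\psi''(x)$ on this interval. Comparing them with $x^3/6$ gives
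\begin{equation}\label{eq:g}
g(\theta)=-e\theta+\Lambda\phi\le-e\theta+\frac{\theta^3Y}6,\qquad
\Big(\frac{g(\theta)}\theta\Big)'=\frac{\Lambda\psi}{\theta^2}\ge\frac{\theta Y}6\ge\frac{Y_0}{24n}.
\end{equation}

Suppose that $|g(\theta)|\le\eta$ for some $\theta\in I$. Since $\eta\le\theta/2$, the first estimate in \eqref{eq:g} gives
\[
\frac e2\le\frac{\theta^2Y}6\le\frac{Y_0}{24n^2}+\frac e8,
\]
and so $e\le Y_0/(9n^2)$. For each such $e$, the second estimate shows that the set of $\theta\in I$ with $|g(\theta)|\le\eta$ has measure $\lesssim n^2\eta/Y_0$. Summing over $e$, each pair $(a,b)$ excludes a set of measure $\lesssim\eta$. The total excluded measure is $\lesssim n^2\eta=\kappa/n$, which is less than $|I|$ when $\kappa$ is small. Any remaining $\theta$ has the required property. \qed

\parag{Remark.} The exponent $1/3$ is optimal for sets in convex position. A convex $n$-gon in $[-R,R]^2$ has a vertex whose two sides have length $\lesssim R/n$ and whose exterior angle is $\lesssim1/n$. This vertex and its neighbours give distances with $|s+s'-s''|\lesssim R/n^3$.

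Corollary \ref{cor:fuglede}(ii) points to a different limitation. Every neighbourhood of $\nu=1$ contains orders for which five orthogonal exponentials exist in the plane. A proof of Fuglede's conjecture for the disk therefore cannot be stable under small changes of the order.

\end{document}
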